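\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\dv}{div}

\title[Optimal growth bounds for eigenfunctions]{A short proof of the optimal growth bounds for eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved sharp frequency and growth bounds for $L^2$ eigentensors of drift Laplacians on a class of spaces that contains the shrinkers for Ricci and mean curvature flow. We obtain these bounds by integrating Picone's identity, with an explicit supersolution, outside a level set. The frequency is never differentiated, the starting radius is explicit, and no integrability of derivatives is needed.

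For eigenvalues below one, a lower order constant in the 2021 statement is too small. We give counterexamples and prove the theorem in that range with the best possible constant.
\end{abstract}

\maketitle

\section{Introduction}

A solution of Hermite's equation $u''-\frac{x}{2}\,u'=-\lambda\,u$ that is square integrable against the Gaussian grows no faster than $|x|^{2\lambda}$. Colding and Minicozzi showed in \cite{CM1} that the same rate holds, on average over level sets, for tensors on very general weighted manifolds. No curvature bound or asymptotic structure is required. Their estimates are used for gauge fixing and for propagation of almost splitting in the proof of strong rigidity of cylinders in Ricci flow, \cite{CM2}.

We will give a short proof of their theorem. It rests on one observation: the frequency of an $L^2$ subsolution on a level set is at most the frequency of any positive radial supersolution defined outside that level set. A power of a quadratic polynomial is such a supersolution, and it gives the leading term and the lower order term together.

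\subsection{Results}

Let $(M,g)$ be a smooth $n$-dimensional Riemannian manifold without boundary. Throughout, $f$ and $S$ are nonnegative functions on $M$, $f$ is proper, and
\begin{align}\label{e:fS}
\Delta f+S=\frac n2\,,\qquad |\nabla f|^2+S=f\,.
\end{align}
Since $\Delta f=\frac n2-f+|\nabla f|^2$, elliptic regularity makes $f$ smooth. The main examples are gradient shrinking Ricci solitons, with $S$ the scalar curvature, and properly immersed mean curvature flow shrinkers, with $f=\frac{|x|^2}{4}$ and $S=|{\mathbf H}|^2$.

Write $\dv_f Y=\e^{f}\dv(\e^{-f}\,Y)$ and $\cL=\Delta-\nabla_{\nabla f}$. The space $L^2$ always carries the weight $\e^{-f}$. In terms of $b=2\sqrt f$, equations \eqref{e:fS} give
\begin{align}\label{e:b}
\cL\,b^2=2n-b^2\qquad\text{and, where $b>0$,}\qquad |\nabla b|^2=1-\frac Sf\leq 1\,.
\end{align}
Fix $\lambda>0$. We study $C^2$ tensors $u$ with
\begin{align}\label{e:sub}
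\langle\cL\,u,u\rangle\geq-\lambda\,|u|^2\,.
\end{align}
Following \cite{CM1}, set
\begin{align}
I(r)&=r^{1-n}\int_{b=r}|u|^2\,|\nabla b|\,,\label{e:I}\\
D(r)&=r^{2-n}\,\e^{\frac{r^2}{4}}\int_{b<r}\left(|\nabla u|^2+\langle\cL\,u,u\rangle\right)\e^{-f}\,.\label{e:D}
\end{align}
Formula \eqref{e:I} is used at regular values of $b$, and $I$ is then extended by continuity; see Lemma \ref{l:level}. Where $I>0$, the frequency is $U=D/I$.

\begin{Thm}\label{t:main}
Suppose that $u\in L^2$ satisfies \eqref{e:sub} and does not have compact support. Given $\epsilon>0$, set
\[
\mu=\max\,\{4\lambda+2n-4,\ 2n\}\qquad\text{and}\qquad R=\sqrt{(\mu+\epsilon)(2\mu+\epsilon)/\epsilon}\,.
\]
For every $r>R$, we have $I(r)>0$ and
\begin{align}\label{e:Ubound}
U(r)\leq 2\lambda\left(1+\frac{\mu+\epsilon}{r^2}\right).
\end{align}
Moreover, if $r_2>r_1>R$ and $c=2\lambda\,(\mu+\epsilon)$, then
\begin{align}\label{e:Ibound}
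I(r_2)\leq I(r_1)\left(\frac{r_2}{r_1}\right)^{4\lambda}\e^{c\,(r_1^{-2}-r_2^{-2})}\,.
\end{align}
\end{Thm}

The proof uses \eqref{e:fS} and \eqref{e:sub} only on $\{b>R\}$. They may therefore fail on a compact set, provided $R$ is increased so that $\{b\leq R\}$ contains it. The proof also never uses that the constant $n$ is the dimension.

For $\lambda\geq1$, Theorem \ref{t:main} is the main theorem of \cite{CM1}, with an explicit $R$ and without the hypothesis $\cL\,u\in L^2$. For $\lambda<1$, the statement in \cite{CM1} has $4\lambda+2n-4$ where ours has $2n$. \emph{With that constant, the statement is false for every $\lambda<1$ and $n\geq2$.} In fact, the last step of the proof in \cite{CM1} requires the constant to exceed both $4\lambda+2n-4$ and $2n$, so the argument there leads to the same $\mu$ as ours.\footnote{We claim no novelty for the value of $\mu$. All comparisons are with the 2021 preprint \cite{CM1}. Its results were later included in Section 3 of \cite{CM2}; we have not checked how the constant is stated there.} The exponents $2\lambda$ and $4\lambda$ are not affected.

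The next proposition shows that $2n$ is optimal, and recovers the smaller constant when $S$ is small compared to $f$.

\begin{Pro}\label{p:small}
Let $0<\lambda<1$.
\begin{itemize}
\item[(A)] Suppose that $n\geq2$ and replace $\mu+\epsilon$ by any number less than $2n$. Then, for every $R$, each of \eqref{e:Ubound} and \eqref{e:Ibound} fails beyond $R$ for some complete $M$ and some smooth positive function $u$ satisfying \eqref{e:sub} with $u,\cL\,u\in L^2$.
\item[(B)] There is $R_0=R_0(n,\lambda,\epsilon)$ so that Theorem \ref{t:main} holds with $\mu=4\lambda+2n-4$ and any $R\geq R_0$ for which $S\leq\frac{\epsilon}{16}\,f$ on $\{b>R\}$.
\end{itemize}
\end{Pro}

Part (B) applies whenever $S/f\to0$ at infinity. It also covers connected non-compact $M$ with $n=1$. There \eqref{e:fS} gives $S'=2Sf'$, so $S=C\,\e^{2f}$, and $S\leq f$ forces $S=0$. Thus we obtain the statement of \cite{CM1} for every pair $(n,\lambda)$ for which it is true.

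The same argument gives the Poisson version from \cite{CM1}, with $2$ in place of the constant $20$ there.

\begin{Thm}\label{t:poisson}
Suppose that $u\in L^2$ and $\langle\cL\,u,u\rangle\geq-\lambda\,|u|^2-\psi$, where $\psi\geq0$. If $\delta>0$ and $r_2>r_1>R(n,\lambda,\delta)$, then
\begin{align}\label{e:poisson}
I(r_2)\leq\left(\frac{r_2}{r_1}\right)^{4\lambda+\delta}\left\{I(r_1)+\frac{2}{4\lambda+\delta}\int_{b>r_1}b^{2-n}\,\psi\right\}.
\end{align}
\end{Thm}

\vskip1mm
Earlier work on these questions follows two lines. One uses versions of Almgren's frequency, as in Bernstein's work on conical ends, \cite{Be}, and in \cite{CM3}, \cite{CM1}. The proof in \cite{CM1} first shows that $u\in W^{1,2}$ and, by an analysis of critical level sets and nodal domains, that $I>0$. It then derives differential inequalities for $D$ and $U$. These show that a frequency above $2\lambda+\delta$ must become quadratically large, which is ruled out by an inequality for $D-4\lambda I$. A further argument by contradiction gives the lower order term. None of these steps is needed here. What we keep from \cite{CM1} is the choice of $I$ and $D$ and the inequality $rI'\leq2D$, which is reproved in Section \ref{s:level}.

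The other line uses weights and barriers. He, \cite{H1}, \cite{H2}, proved Agmon estimates on Ricci shrinkers and deduced pointwise polynomial bounds with a non-sharp exponent. Barriers are used for pointwise bounds on shrinkers in \cite{LYZ}. Our tools come from this second line and are classical. Identity \eqref{e:picone} is a tensor form of Picone's identity, \cite{P}. Comparing $L^2$ subsolutions with positive supersolutions near infinity is an idea of Agmon, \cite{A}, and the cutoff is the one in the Liouville theorems of Yau, \cite{Y}, and Berestycki, Caffarelli and Nirenberg, \cite{BCN}. The point here is to keep the boundary term in that argument, since its sign is exactly the frequency bound.

\section{The level sets of $b$ and the functions $I$ and $D$}\label{s:level}

This section records the calculus that we need for $I$ and $D$. The sets $\{b\leq r\}$ are compact and, by Sard's theorem, almost every $r>0$ is a regular value of $b$. At a regular value, let $\nn=\frac{\nabla b}{|\nabla b|}$. Since $\frac12\,\cL\,|u|^2=|\nabla u|^2+\langle\cL\,u,u\rangle$, the divergence theorem turns \eqref{e:D} into
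\begin{align}\label{e:Dflux}
D(r)=\frac{r^{2-n}}{2}\int_{b=r}\langle\nabla|u|^2,\nn\rangle\,.
\end{align}

\begin{Lem}\label{l:level}
For any $C^2$ tensor $u$, the following hold on $(\sqrt{2n},\infty)$:
\begin{enumerate}
\item $D$ is continuous, $I$ extends to a locally absolutely continuous function, and $r\,I'\leq2D$ almost everywhere.
\item If $I$ vanishes on $(s,\infty)$, then $u$ vanishes on $\{b>s\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
At a critical point of $f$ with $b>\sqrt{2n}$, we have $\Delta f=\frac n2-f\neq0$. In local coordinates, some $\partial_if$ therefore has non-zero differential, and the nearby critical points lie in the hypersurface $\{\partial_if=0\}$. Thus $\nabla b\neq0$ almost everywhere on $\{b>\sqrt{2n}\}$. For continuous $F$ and $r>s>\sqrt{2n}$, the co-area formula then reads
\begin{align}\label{e:coarea}
\int_{s<b<r}F=\int_s^r\left(\int_{b=t}\frac{F}{|\nabla b|}\right)dt\,.
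\end{align}
In particular, the left side is locally absolutely continuous in $r$, and so $D$ is continuous.

Set $Z=b^{1-n}\,\nabla b=2\,b^{-n}\,\nabla f$. Where $b>\sqrt{2n}$, equations \eqref{e:fS} and \eqref{e:b} give
\[
\dv Z=b^{-n}\left(2\,\Delta f-n\,|\nabla b|^2\right)=b^{-n}\,S\left(\frac nf-2\right)\leq0\,.
\]
For regular values $s<r$, we have $I(r)-I(s)=\int_{s<b<r}\dv(|u|^2Z)$. By \eqref{e:coarea}, this formula gives the extension of $I$ and shows that, almost everywhere,
\[
I'(r)=\int_{b=r}\frac{\dv(|u|^2Z)}{|\nabla b|}\leq r^{1-n}\int_{b=r}\langle\nabla|u|^2,\nn\rangle=\frac{2D(r)}{r}\,.
\]
Finally, (2) holds because $\int_{b>s}|u|^2\,|\nabla b|^2=\int_s^\infty t^{n-1}I(t)\,dt$ and $\nabla b\neq0$ almost everywhere on $\{b>s\}$.
\end{proof}

\section{Growth estimates}\label{s:growth}

The next proposition compares $u$ with a supersolution that depends only on $b$.

\begin{Pro}\label{p:compare}
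Let $R>0$ and let $\phi$ be a smooth positive function on $(R,\infty)$ such that $w=\phi(b)$ satisfies $\cL\,w\leq-\lambda\,w$ on $\{b>R\}$. If $u\in L^2$ satisfies \eqref{e:sub}, then at each regular value $r>R$
\begin{align}\label{e:compare}
D(r)\leq\frac{r\,\phi'(r)}{\phi(r)}\,I(r)\,.
\end{align}
\end{Pro}

\begin{proof}
On $\{b>R\}$, set
\[
X=\nabla\log w\,,\qquad T=\nabla u-X\otimes u\,,\qquad Y=\tfrac12\,\nabla|u|^2-|u|^2\,X\,.
\]
The vector field $Y$ is the contraction of $T$ with $u$, so $|Y|\leq|u|\,|T|$. Using $\dv_fX=\frac{\cL w}{w}-|X|^2$, we get
\begin{align}
\dv_fY&=|\nabla u|^2+\langle\cL\,u,u\rangle-2\,\langle\nabla_Xu,u\rangle+|X|^2\,|u|^2-\frac{\cL\,w}{w}\,|u|^2\notag\\
&=|T|^2+\langle\cL\,u,u\rangle-\frac{\cL\,w}{w}\,|u|^2\ \geq\ |T|^2\,.\label{e:picone}
\end{align}
Let $j>r$. Since $b$ is proper and $|\nabla b|\leq1$, there is a smooth compactly supported $\eta:M\to[0,1]$ with $\eta=1$ on $\{b\leq j\}$ and $|\nabla\eta|\leq1$. By \eqref{e:picone},
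\begin{align}\label{e:cutoff}
\dv_f(\eta^2\,Y)\geq\eta^2\,|T|^2-2\,\eta\,|\nabla\eta|\,|u|\,|T|\geq-|\nabla\eta|^2\,|u|^2\,.
\end{align}
Integrate this against $\e^{-f}$ over $\{b>r\}$, whose outward normal is $-\nn$, to get
\begin{align}\label{e:flux}
\e^{-\frac{r^2}{4}}\int_{b=r}\langle Y,\nn\rangle\leq\int_{b>j}|u|^2\,\e^{-f}\,.
\end{align}
The right side tends to zero as $j\to\infty$ because $u\in L^2$. This proves \eqref{e:compare}, since \eqref{e:I} and \eqref{e:Dflux} give
\[
\int_{b=r}\langle Y,\nn\rangle=r^{n-2}\left(D(r)-\frac{r\,\phi'(r)}{\phi(r)}\,I(r)\right).\qedhere
\]
\end{proof}

It remains to choose the supersolution.

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $m=\mu+\frac\epsilon2$, so that $R^2=m+\frac{2m^2}{\epsilon}>m>2n$. Let $w=(b^2-m)^\lambda$ on $\{b>R\}$. The chain rule and \eqref{e:b} give
\begin{align}
\frac{\cL\,w+\lambda\,w}{\lambda\,(b^2-m)^{\lambda-2}}&=(2n-m)(b^2-m)+4\,(\lambda-1)\,b^2\,|\nabla b|^2\notag\\
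&=\left(2n+4\,(\lambda-1)\,|\nabla b|^2-m\right)b^2+m\,(m-2n)\,.\label{e:barrier}
\end{align}
Since $0\leq|\nabla b|^2\leq1$, we have $2n+4(\lambda-1)|\nabla b|^2\leq\mu$. Hence \eqref{e:barrier} is at most $-\frac\epsilon2\,b^2+m^2<0$, and Proposition \ref{p:compare} applies. At regular values $r>R$, it gives
\begin{align}\label{e:DI}
D(r)\leq\frac{2\lambda\,r^2}{r^2-m}\,I(r)\leq2\lambda\left(1+\frac{\mu+\epsilon}{r^2}\right)I(r)\,,
\end{align}
where the inequality between the two coefficients is equivalent to $r^2\geq m+\frac{2m^2}{\epsilon}$. By continuity, \eqref{e:DI} holds for all $r>R$.

Together with $r\,I'\leq2D$, this shows that $r^{-4\lambda}\,\e^{c/r^2}\,I(r)$ is non-increasing on $(R,\infty)$, which is \eqref{e:Ibound}. If $I(s)=0$ for some $s>R$, then \eqref{e:Ibound} makes $I$ vanish on $(s,\infty)$, and $u$ has compact support by Lemma \ref{l:level}. Therefore $I>0$ on $(R,\infty)$, and dividing \eqref{e:DI} by $I$ gives \eqref{e:Ubound}.
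\end{proof}

\begin{proof}[Proof of (B) in Proposition \ref{p:small}]
Now $\mu=4\lambda+2n-4$, and again $m=\mu+\frac\epsilon2$. On $\{b>R\}$,
\[
2n+4\,(\lambda-1)\,|\nabla b|^2=\mu+4\,(1-\lambda)\,\frac Sf\leq\mu+\frac\epsilon4\,,
\]
so \eqref{e:barrier} is at most $-\frac\epsilon4\,b^2+m(m-2n)$. The rest of the proof is unchanged if $R_0^2$ is the largest of $2n$, $m+\frac{2m^2}{\epsilon}$ and $\frac4\epsilon\,m(m-2n)$.
\end{proof}

\subsection{Examples}

The two examples below prove (A) in Proposition \ref{p:small}; they play no role in the proofs of the theorems. Let $n\geq2$ and $0<\lambda<1$.

\vskip1mm
\noindent\emph{The frequency bound.}
Fix $\theta\in(0,1)$ and a flat torus $(N^{n-1},g_N)$. On $M=\RR\times N$, take the complete metric
\[
g=ds^2+\e^{-\frac{(1-\theta)\,s^2}{2(n-1)}}\,g_N
\]
and the positive functions
\[
f=\frac{\theta\,s^2}{4}+\frac{n-\theta}{2}\,,\qquad S=\frac{\theta\,(1-\theta)\,s^2}{4}+\frac{n-\theta}{2}\,.
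\]
On functions of $s$, we have $\Delta=\partial_s^2-(1-\theta)\,\frac s2\,\partial_s$. It follows that \eqref{e:fS} holds and that $\cL=\partial_s^2-\frac s2\,\partial_s$ on such functions. The weighted measure is a constant multiple of $\e^{-s^2/4}\,ds\,dv_N$, and $b^2=\theta s^2+2n-2\theta$.

By \eqref{e:Dflux}, if $|u|=\phi(b)>0$ near a regular level $r$, then $U(r)=r\,\phi'(r)/\phi(r)$. The function $u=s$ is an $L^2$ eigenfunction with $\lambda=\frac12$, and for $r^2>2n$ it has
\[
U(r)=\frac{r^2}{r^2-(2n-2\theta)}>1+\frac{2n-2\theta}{r^2}\,.
\]
The constant $4\lambda+2n-4$ would give $U\leq1+(2n-2+\epsilon)\,r^{-2}$. This fails for all large $r$ when $\epsilon<2-2\theta$.

For general $\lambda\in(0,1)$, take $u=(s^2+2)^\lambda=\theta^{-\lambda}\,(b^2-2n+4\theta)^\lambda$. Then $u,\cL\,u\in L^2$ and
\[
\cL\,u+\lambda\,u=4\lambda\,(s^2+2)^{\lambda-2}\,(\lambda\,s^2+2)>0\,,
\]
so \eqref{e:sub} holds. For $r^2>2n$,
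\[
U(r)=\frac{2\lambda\,r^2}{r^2-(2n-4\theta)}\geq2\lambda\left(1+\frac{2n-4\theta}{r^2}\right).
\]
Since $\theta$ can be arbitrarily small, this proves (A) for \eqref{e:Ubound}.

\vskip1mm
\noindent\emph{The growth bound.}
A large $S$ slows the growth of $I$. For \eqref{e:Ibound}, we therefore keep $S=0$ on a large ball and let it grow just outside. Fix $\delta\in(0,1)$ and $L\geq4n$. Choose smooth functions $q$ and $a$ of $\tau\in[0,\infty)$ as follows:
\begin{itemize}
\item $\frac\delta8\leq q\leq1$, with $q=1$ for $\tau\leq L+2n-3\delta$ and $q=\frac\delta8$ for $\tau\geq L+2n-2\delta$.
\item $a$ is non-decreasing, with $a=-1$ near $0$, $a=\tau-L$ on $[L,L+2n-2\delta]$, and $a=2n-\delta$ for large $\tau$.
\end{itemize}
On $\RR^n$, write $\rho=|x|$ and $\tau=\rho^2$. Set $f=\frac\tau4$, $S=(1-q)\,f$ and $g=q^{-1}\,d\rho^2+h(\rho)^2\,g_{{\mathbf S}^{n-1}}$, where
\[
\sqrt q\;h^{n-1}=\rho^{n-1}\,\e^{G}\,,\qquad G(\rho)=\int_0^\rho\frac{1-q(t^2)}{q(t^2)}\left(\frac nt-\frac t2\right)dt\leq0\,.
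\]
The metric is complete, it is Euclidean for $\tau\leq L+2n-3\delta$, and its volume form is at most $\frac8\delta$ times the Euclidean one. Moreover, $b=\rho$, $|\nabla f|^2=q\,f$ and $\Delta f=\frac q2\,(n+\rho\,G')=\frac n2-S$. Thus \eqref{e:fS} holds.

Since $\tau>a(\tau)$ everywhere, we can define a smooth positive function $u$ of $\tau$ by $u(0)=1$ and $\frac{d}{d\tau}\log u=\frac{\lambda}{\tau-a}$. For large $\tau$, it is a multiple of $(\tau-2n+\delta)^\lambda$, so $u,\cL\,u\in L^2$. By \eqref{e:b},
\begin{align}\label{e:example}
\frac{(\tau-a)^2}{\lambda\,u}\,(\cL\,u+\lambda\,u)=(2n-a)(\tau-a)+4\,\tau\,q\,(\lambda-1+a')\,.
\end{align}
The last term is always at least $-4\tau q$. For $\tau\leq L$, we have $a\leq0$, so the first term on the right is at least $2n\tau\geq4\tau q$. On $[L,L+2n-2\delta]$, we have $a'=1$ and both terms are nonnegative. For larger $\tau$, the first term is at least $\frac{\delta\tau}{2}=4\tau q$. Hence \eqref{e:example} is nonnegative and \eqref{e:sub} holds.

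On the Euclidean shell $L+2n-4\delta<r^2<L+2n-3\delta$, the function $I$ is a constant multiple of $u^2$ and $a>2n-4\delta$. Consequently,
\[
r\,(\log I)'=\frac{4\lambda\,r^2}{r^2-a}>4\lambda\left(1+\frac{2n-4\delta}{r^2}\right).
\]
So \eqref{e:Ibound} fails for any two radii in this shell when $c\leq2\lambda\,(2n-4\delta)$. Taking $\delta$ small and $L$ large completes the proof of (A).

\section{Poisson equation}

A source term adds one integral to the estimate in Proposition \ref{p:compare}.

\begin{proof}[Proof of Theorem \ref{t:poisson}]
Set $p=4\lambda+\delta$ and $J=\int_{b>r_1}b^{2-n}\,\psi$; we may assume that $J<\infty$. Take $m$, $R$ and $w$ from the proof of Theorem \ref{t:main} with $\epsilon=1$, and increase $R$ so that $\frac{4\lambda r^2}{r^2-m}\leq p$ for $r>R$.

The lower bounds in \eqref{e:picone} and \eqref{e:cutoff} now hold with $\psi$ subtracted. This adds $\int_{b>r}\psi\,\e^{-f}$ to the right side of \eqref{e:flux}. At regular values $r>r_1$, we get
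\[
D(r)\leq\frac{2\lambda\,r^2}{r^2-m}\,I(r)+r^{2-n}\,\e^{\frac{r^2}{4}}\int_{b>r}\psi\,\e^{-f}\leq\frac p2\,I(r)+J\,,
\]
where the second inequality uses that $t^{n-2}\,\e^{-t^2/4}$ decreases for $t\geq\sqrt{2n}$. Lemma \ref{l:level} now gives $r\,I'\leq p\,I+2J$ almost everywhere on $(r_1,\infty)$. Therefore $r^{-p}\,(I+2J/p)$ is non-increasing on $[r_1,\infty)$, and \eqref{e:poisson} follows.
\end{proof}

\end{document}
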